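\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\lev}[1]{\lVert #1 \rVert}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Koszulness, asphericity and freeness]%
{Koszulness, asphericity and freeness of\\ real binomial arrangements}
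\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If the Orlik-Solomon algebra of a complex hyperplane arrangement is Koszul,
then the complement is a rational $K(\pi,1)$ and the lower central series
formula holds. Such an arrangement need not be supersolvable, and it is an
open problem whether it must be aspherical, or free. We prove that it is
both for real binomial arrangements, which consist of the coordinate
hyperplanes and any finite set of hyperplanes $z_j=gz_i$ with $g$ real.
This follows from a classification: the Koszul arrangements of this type are
exactly those obtained from pencils by forming total spaces and fibers of
modular fibrations. For deformations of the braid arrangement, we show that
Koszulness is equivalent to supersolvability.

Two of our results hold for all arrangements. Every rank three restriction
of a Koszul arrangement is Koszul, and a Koszul arrangement of $n$ lines is
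free if one of its lines contains at least $n/2$ intersection points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{The LCS formula and Koszul algebras}
Let $\A$ be a central arrangement of complex hyperplanes, with complement
$M$ and Orlik-Solomon algebra $A=H^*(M,\kk)$, where $\kk$ is a field of
characteristic $0$. Write $\phi_k$ for the rank of the $k$-th lower central
series quotient of $\pi_1(M)$. The LCS formula is the identity
\begin{equation}
\label{eq:lcs}
\prod_{k=1}^{\infty}(1-t^k)^{\phi_k}=P(M,-t),
\end{equation}
where $P$ denotes the Poincar\'e polynomial. It is due to Kohno \cite{K} for
braid arrangements, and to Falk and Randell \cite{FR85} for supersolvable
ones. Shelton and Yuzvinsky \cite{SY} showed that it holds whenever $A$ is a
Koszul algebra, in which case we call $\A$ a {\em Koszul arrangement}. By
Papadima and Yuzvinsky \cite{PY}, this happens if and only if $M$ is a
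rational $K(\pi,1)$ space.

Schenck and Suciu \cite[Theorem 6.4]{SS} proved that a graphic arrangement
is Koszul only if it is supersolvable. The same is known for hypersolvable
\cite{JP}, root ideal \cite{Hu} and Dirichlet \cite{Lu} arrangements. It is
false in general, as Le, Lowen and McCullough \cite{LLM} have recently shown
(see also \cite{BNTW}). Their examples come from the fibration attached to a
modular flat: an arrangement is Koszul if and only if the base and the fiber
are, and neither implication holds for supersolvability.

Supersolvable arrangements are aspherical and free, so two questions remain.
They go back to the survey of Falk and Randell \cite{FR87}, and are posed as
Questions 9.1 and 9.2 in \cite{LLM}.
\begin{itemize}
\item Is the complement of a Koszul arrangement a $K(\pi,1)$ space?
\item Is a Koszul arrangement free?
\end{itemize}
We answer both, in every rank, for a class which contains the graphic
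arrangements as well as non-supersolvable Koszul ones.

\subsection{Binomial arrangements}
A {\em real gain graph} $\Phi$ is a finite set $V$, together with finite
sets $G_{ij}\subset\R^*$ for $i\ne j$ in $V$, such that $G_{ji}=G_{ij}^{-1}$.
Its {\em binomial arrangement} in $\C^V$ is
\[
\A(\Phi)=\{z_i=0\mid i\in V\}\cup\{z_j=gz_i\mid g\in G_{ij}\}.
\]
These are also called bias arrangements; see \cite{Za01,STT} for their
supersolvability and freeness. Certain subsets $U\subseteq V$, which we call
{\em convex}, define modular flats. Forgetting the coordinates outside a
convex set $U$ is a fibration. Its base and fiber are described by gain
graphs $\Phi[U]$ and $\Phi_U$, see \S\ref{subsec:convex}.

Let $\K$ be the smallest class of real gain graphs which is closed under
rescaling the coordinates, contains the graphs with at most two vertices,
and satisfies
\begin{equation}
\label{eq:K}
\text{if $U$ is convex and $\Phi[U]\in\K$, then }\quad
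\Phi\in\K \Longleftrightarrow \Phi_U\in\K.
\end{equation}

\begin{mainthm}
\label{thm:A}
Let $\Phi$ be a real gain graph. Then $\A(\Phi)$ is Koszul if and only if
$\Phi\in\K$. In this case, the complement is a $K(\pi,1)$ space, the
arrangement is free, and
\[
\prod_{k=1}^{\infty}(1-t^k)^{\phi_k}=\prod_{i=1}^{\abs{V}}(1-d_it),
\]
where the positive integers $d_i$ are the exponents of $\A(\Phi)$.
\end{mainthm}

Thus, in this class, the two fibration constructions of \cite{LLM} account
for all Koszul arrangements. The main step is Theorem \ref{thm:structure},
which determines the shape of a Koszul gain graph with no nontrivial convex
set.

\subsection{Deformations of the braid arrangement}
Given finite, possibly empty, sets $S_{ij}=-S_{ji}\subset\C$, let $\D$ be
the affine arrangement $\{z_j-z_i=g\mid g\in S_{ij}\}$. Its underlying graph
has an edge $ij$ whenever $S_{ij}\ne\emptyset$. Here the answer to the
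question of Shelton and Yuzvinsky is positive.

\begin{mainthm}
\label{thm:B}
The following are equivalent.
\begin{enumerate}
\item The cone over $\D$ is Koszul.
\item The cone over $\D$ is supersolvable.
\item The vertices of each block of the underlying graph can be ordered so
that $S_{iv}+S_{vj}\subseteq S_{ij}$ whenever distinct vertices $i$ and $j$
precede $v$.
\end{enumerate}
\end{mainthm}

This contains the graphic and Dirichlet cases. Orderings as in (3) are
familiar from the study of supersolvability, see Zaslavsky \cite{Za01} and
Liang, Wang and Zhou \cite{LWZ}. The new implication is
$(1)\Rightarrow(3)$.

\subsection{Arbitrary arrangements}
Both classifications start in rank three. The passage to rank three is
provided by the first part of the next result.

\begin{mainthm}
\label{thm:C}
Let $\A$ be any Koszul arrangement.
\begin{enumerate}
\item Every restriction $\A^X$ of rank three is Koszul.
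\item Suppose $\A$ has rank three and consists of $n$ lines in the
projective plane. If some line contains at least $n/2$ intersection points,
then $\A$ is free.
\end{enumerate}
\end{mainthm}

We do not settle the two questions for arbitrary complex arrangements. Our
proof of Theorem \ref{thm:A} uses that the only roots of unity in $\R$ are
$\pm1$, and Example \ref{ex:roots} gives a complex binomial arrangement for
which our tests are inconclusive.

\section{Commuting elements in the holonomy Lie algebra}
\label{sec:holo}

All our obstructions to Koszulness come from one bound on commuting
subalgebras of the holonomy Lie algebra. In this section we state that
bound and deduce Theorem \ref{thm:C}. For background on arrangements, see
\cite{OT}.

\subsection{The holonomy Lie algebra}
For a flat $X$, let $\A_X=\{H\in\A\mid H\supseteq X\}$ be the localization,
and $\A^X$ the restriction. The holonomy Lie algebra $\h=\h(\A)$ has a
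generator $x_H$ of degree $1$ for each $H\in\A$. With
\[
c_X=\sum_{H\in\A_X}x_H,
\]
its relations are $[x_H,c_X]=0$, for $X$ of rank two and $H\in\A_X$. Summing
these over the rank two flats between $H$ and $X$, we get
\begin{equation}
\label{eq:central}
[x_H,c_X]=0\quad\text{for every flat $X$ and every $H\in\A_X$.}
\end{equation}
In particular, the sum $c$ of all the generators is central.

The enveloping algebra $U(\h)$ is the quadratic dual of the quadratic closure
of $A$, see \cite{SY}. The Orlik-Solomon and holonomy algebras of $\A_X$ are
retracts of those of $\A$. Hence localizations of Koszul arrangements are
Koszul.

For a positively graded Lie algebra $\g$, let $\cd\g$ be the length of the
minimal free resolution of $\kk$ over $U(\g)$. The following is the Lie
algebra version of a classical test for asphericity, cf.~\cite{FR87}.

\begin{lem}
\label{lem:cd}
Let $\A$ be Koszul of rank $\ell$. Let $\ab$ and $\g$ be graded subalgebras
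of $\h$, with $\ab$ abelian, $[\ab,\g]=0$ and $\ab\cap\g=0$. Then
$\dim\ab+\cd\g\le\ell$.
\end{lem}

\begin{proof}
By Koszul duality, $\cd\h=\ell$. By the Poincar\'e-Birkhoff-Witt theorem,
$U(\h)$ is free over $U(\ab\times\g)$, and so $\cd(\ab\times\g)\le\ell$.
Now apply the K\"unneth formula.
\end{proof}

We also need the fact that a subset of a strongly free set of relations is
strongly free, see Anick \cite{An}. We include a proof of the form we use.

\begin{lem}
\label{lem:subset}
Let $\g$ be a graded Lie algebra generated by a finite-dimensional space
$E=\g_1$, with $\cd\g\le2$. Let $R\subseteq E\otimes E$ be a space of
relations which hold in $U(\g)$. Then $Q=T(E)/(R)$ is Koszul, and its
quadratic dual vanishes in degrees greater than two.
\end{lem}

\begin{proof}
Put $N=U(\g)$. The minimal resolution of $\kk$ over $N$ has length at most
two, and $N\otimes R$ is a summand of its second term. Hence
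$N\otimes R\to N\otimes E$ is injective.

Let $P_\bullet$ be the minimal resolution of $\kk$ over $Q$, so that
$P_1=Q\otimes E$ and $P_2=Q\otimes R$. By the above, $\Tor_2^Q(N,\kk)=0$, and
the map $N\otimes_QP_3\to N\otimes_QP_2$ is zero. The first statement says
that the minimal resolution of the graded right $Q$-module $N$ has length at
most one, so $\Tor_3^Q(N,\kk)=0$. Therefore $N\otimes_QP_4\to N\otimes_QP_3$
is onto. By minimality, $P_3=0$. Thus $P_\bullet$ is linear, of length at
most two.
\end{proof}

\subsection{Restrictions}
\label{subsec:restr}
Let $\A$ be Koszul of rank $\ell$, and let $X$ be a flat of rank $r<\ell$.
Choose a chain of flats $X_1\supset\dots\supset X_r=X$ of ranks $1,\dots,r$,
and let $\ab$ be the span of $c_{X_1},\dots,c_{X_r}$ and $c$. For each
hyperplane $Y$ of $\A^X$, put
\[
y_Y=c_Y-c_X.
\]
Fix one such hyperplane $Y_0$, and let $\g_X$ be the subalgebra generated by
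the $y_Y$ with $Y\ne Y_0$. By \eqref{eq:central}, $\ab$ is abelian and
commutes with $\g_X$. The sets $\A_Y\setminus\A_X$ partition
$\A\setminus\A_X$, so the listed generators of $\ab$ and $\g_X$ are linearly
independent. Lemma \ref{lem:cd} gives
\begin{equation}
\label{eq:cdg}
\cd\g_X\le\ell-r-1.
\end{equation}

\begin{thm}
\label{thm:restr}
If $\A$ is Koszul and $\A^X$ has rank three, then $\A^X$ is Koszul.
\end{thm}

\begin{proof}
Let $B$ be the Orlik-Solomon algebra of the decone of $\A^X$ at $Y_0$, and
$\overline{B}$ its quadratic closure. The dual of $\overline{B}$ has a
generator for each $Y\ne Y_0$. Its relations say that, for each rank two flat
$Z$ of $\A^X$ not contained in $Y_0$, the sum of the generators with
$Y\supset Z$ commutes with each of its terms. The elements $y_Y$ satisfy
these relations, by \eqref{eq:central} and the identity
$\sum_{Y\supset Z}y_Y=c_Z-c_X$.

By \eqref{eq:cdg}, Lemma \ref{lem:subset} applies to $\g_X$. Thus
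$\overline{B}$ is Koszul and vanishes in degree three, so it equals $B$. The
Orlik-Solomon algebra of $\A^X$ is the tensor product of $B$ with an exterior
algebra on one generator, and so it is Koszul too.
\end{proof}

\subsection{Lines with many points}
Now let $\A$ have rank three, with $n$ lines. Write its characteristic
polynomial as $(t-1)\chi_0(t)$, where
\[
\chi_0(t)=t^2-(n-1)t+b=(t-d_1)(t-d_2),
\]
and let $n_H$ be the number of intersection points on $H\in\A$. A theorem of
Abe \cite{Ab14} states that $\chi_0(n_H-1)\ge0$ for all $H\in\A$, and that
$\A$ is free if equality holds for some $H$.

\begin{thm}
\label{thm:long}
Let $\A$ be Koszul of rank three. Then $d_1$ and $d_2$ are real. If
$n_H\ge n/2$ for some $H\in\A$, then $\A$ is free.
\end{thm}

\begin{proof}
The Hilbert series of $U(\h)$ is $1/\big((1-t)(1-d_1t)(1-d_2t)\big)$. If the
$d_i$ were not real, they would have modulus $\sqrt{b}>1$, and the series
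would have no positive pole on its circle of convergence. This is impossible,
since its coefficients are nonnegative. So we may assume $d_1\le d_2$, and
then $d_2\ge(n-1)/2\ge1$.

Take $X=H$ in \S\ref{subsec:restr}. Then $\cd\g_H\le1$, so $\g_H$ is free on
$n_H-1$ generators. Comparing the growth of $U(\g_H)$ with that of $U(\h)$,
we find $n_H-1\le d_2$.

Suppose $n_H\ge n/2$. If $n_H>n/2$, then $n_H-1\ge(n-1)/2\ge d_1$, so
$\chi_0(n_H-1)\le0$. If $n_H=n/2$, then $n$ is even, and
$b\le\lfloor(n-1)^2/4\rfloor=n(n-2)/4$. Hence
$\chi_0(n_H-1)=b-n(n-2)/4\le0$ again. Abe's theorem shows that $\A$ is free.
\end{proof}

This completes the proof of Theorem \ref{thm:C}.

\section{Gain graphs}
\label{sec:gain}

We now translate localizations, restrictions and modular flats into the
language of gain graphs, and derive two necessary conditions for Koszulness.

\subsection{Paths, cycles and contractions}
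Let $\Phi$ be a real gain graph. We say that $\Phi$ is Koszul if $\A(\Phi)$
is, and we write $M(\Phi)$ and $\chi_\Phi$ for the complement and the
characteristic polynomial of $\A(\Phi)$. If all gains are $\pm1$, we call
$\Phi$ a {\em signed graph}.

An element $g\in G_{ij}$ is an {\em edge} from $i$ to $j$ with {\em gain}
$g$. Read from $j$ to $i$, the same edge has gain $g^{-1}$. Paths and cycles
have no repeated vertices, cycles have at least three vertices, and the gain
of either is the product of the gains of its edges. A cycle of gain $1$ is
{\em balanced}. A path from $i$ to $j$ is {\em bad} if its gain is not in
$G_{ij}$. A cycle has a {\em chord at $v$} if the path formed by its two
edges at $v$ is not bad. A vertex $v$ is {\em simplicial} if
$G_{iv}G_{vj}\subseteq G_{ij}$ for all distinct $i,j\ne v$.

Rescaling the coordinates by real numbers is called {\em switching}. It
preserves balance, bad paths, chords and simplicial vertices. To
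{\em contract} an edge $e$, switch so that it has gain $1$, identify its
ends, and take the union of their gain sets to each other vertex. The
arrangement $\A(\Phi/e)$ is the restriction of $\A(\Phi)$ to the hyperplane
$e$. The induced subgraph $\Phi[U]$ corresponds to the localization at
$X_U=\{z\mid z_u=0\text{ for }u\in U\}$.

By a {\em triangle of $\Phi$} we mean an induced subgraph on three vertices
of a graph obtained from $\Phi$ by a possibly empty sequence of contractions.
It corresponds to a rank three restriction of a localization. So Theorem
\ref{thm:restr} gives:
\begin{equation}
\label{eq:tri}
\text{every triangle of a Koszul gain graph is Koszul.}
\end{equation}

\subsection{Convex sets}
\label{subsec:convex}
A nonempty set $U\subseteq V$ is {\em convex} if no bad path has both ends in
$U$ and all its other vertices outside $U$. It is {\em nontrivial} if
$2\le\abs{U}<\abs{V}$.

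Let $U$ be convex, and let $\xi$ be a real point of $M(\Phi[U])$. The
{\em fiber} $\Phi_U$ over $\xi$ is the gain graph on $(V\setminus U)\cup\{*\}$
which agrees with $\Phi$ on $V\setminus U$ and has
\[
G_{*v}=\bigcup_{u\in U}\xi_u\,G_{uv}.
\]
Thus $\A(\Phi_U)$ is the cone over the affine arrangement obtained by setting
$z_u=\xi_u$ for $u\in U$. In \eqref{eq:K}, every choice of $\xi$ is allowed.

\begin{lem}
\label{lem:modular}
Let $U$ be convex.
\begin{enumerate}
\item The projection $M(\Phi)\to M(\Phi[U])$ is a fiber bundle, and its fiber
$F$ satisfies $F\times\C^*\cong M(\Phi_U)$.
\item $(t-1)\chi_\Phi(t)=\chi_{\Phi[U]}(t)\,\chi_{\Phi_U}(t)$.
\item $\Phi$ is Koszul if and only if $\Phi[U]$ and $\Phi_U$ are Koszul.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be a flat of $\A(\Phi)$. Its image in $\C^U$ is defined by some
equations $z_u=0$, and by the equations $z_{u'}=gz_u$, where $g$ is the gain
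of a path from $u$ to $u'$ whose edges contain $Y$. Cutting such paths at
their vertices in $U$, we may assume that they have no interior vertex in
$U$. By convexity, the image of $Y$ is then a flat of $\A(\Phi[U])$. Hence
$X_U+Y$ is a flat for every $Y$, that is, $X_U$ is modular.

The three statements are now known properties of modular flats. The
projection along a modular flat is a bundle, by Paris \cite{Pa} and Falk and
Proudfoot \cite{FP}. The matroid of the coned fiber is the complete principal
truncation along the flat \cite{FP}, so (2) is Brylawski's factorization
\cite{Br}. Finally, Le, Lowen and McCullough \cite[\S3]{LLM} prove that a
matroid with a modular flat of positive rank has a Koszul Orlik-Solomon
algebra if and only if the flat and the complete principal truncation do.
\end{proof}

\subsection{Two Koszulness tests}
Two edges without a common vertex give commuting generators of $\h$. So do
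the two edges of a bad path of length two. Indeed, in both cases no third
hyperplane contains their intersection. Our first test is a case of Falk's
line-closure condition \cite{Fa}.

\begin{lem}
\label{lem:chord}
In a Koszul gain graph, every cycle has a chord.
\end{lem}

\begin{proof}
After localizing, we may assume that the cycle passes through all $\ell$
vertices. If it has no chord, its $\ell$ edges give commuting generators.
Together with $c$, they span an abelian subalgebra of dimension $\ell+1$,
contrary to Lemma \ref{lem:cd}.
\end{proof}

The second test uses an element of degree two.

\begin{lem}
\label{lem:pencil}
Let $\Phi$ be a Koszul gain graph on $\{i,j,v\}$, and let $g\ne g'$ lie in
$G_{ij}$. Suppose that no edge at $v$ lies both in a balanced cycle with $g$
and in a balanced cycle with $g'$. Then $v$ is simplicial.
\end{lem}

\begin{proof}
Let $w=[x_g,x_{g'}]$. The hyperplanes $g$ and $g'$ belong to a pencil with at
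least three members, so $w\ne0$. We claim that $w$ commutes with $x_e$, for
each edge $e$ at $v$. If $e$ lies in no balanced cycle with $g$ or $g'$, then
$x_e$ commutes with $x_g$ and $x_{g'}$. Otherwise, say $\{g,e,e'\}$ is
balanced. By hypothesis, $x_{g'}$ commutes with $x_e$ and $x_{e'}$, and hence
with $[x_g,x_e]=[x_e,x_{e'}]$. The Jacobi identity gives $[w,x_e]=0$.

If $v$ were not simplicial, there would be a bad path from $i$ to $j$ with
edges $e$ and $f$. Then $w$, $x_e$, $x_f$ and $c$ would span an abelian
subalgebra of dimension four, contrary to Lemma \ref{lem:cd}.
\end{proof}

\section{Triangles}
\label{sec:triangles}

In this section we determine the Koszul gain graphs on three vertices. We
then use them to control the absolute values of the gains in any Koszul gain
graph.

\subsection{Levels}
For $G\subset\R^*$, let $\Gb=\{\abs{g}: g\in G\}$. The elements of $\Gb$ are
the {\em levels} of $G$, and $\lev{G}$ is their number. This number is
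unchanged by switching. For nonempty finite sets $G$ and $G'$, the ordering
of $\R_{>0}$ gives the elementary inequality
\begin{equation}
\label{eq:sumset}
\lev{GG'}\ge\lev{G}+\lev{G'}-1.
\end{equation}

From now on, a {\em symmetric set} is a nonempty finite set
$S\subset\R^*\setminus\{\pm1\}$ with $S=-S$. A gain graph on $\{u,p,q\}$ is
{\em exceptional with center $u$} if, after switching,
\[
G_{pq}=\{\pm1\},\qquad G_{up}=G_{uq}=S\cup\{1\}
\]
for some symmetric set $S$.

\begin{prop}
\label{prop:three}
A Koszul real gain graph on three vertices either has a simplicial vertex, or
is exceptional.
\end{prop}

\begin{proof}
If some $G_{ij}$ is empty, then $i$ is simplicial. So assume all three sets
are nonempty. Let $\omega(G)=\log(\max\Gb/\min\Gb)$, and number the vertices
so that $\omega(G_{31})$ is largest.

Choose elements of largest absolute value in $G_{12}$, $G_{23}$, $G_{31}$,
and let $\gamma^+$ be their product. By Lemma \ref{lem:chord}, one of the
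three factors can be replaced by an element of the same set so that the
product becomes $1$. Hence $\log\abs{\gamma^+}\le\omega(G_{31})$. In the same
way, elements of smallest absolute value have a product $\gamma^-$ with
$\log\abs{\gamma^-}\ge-\omega(G_{31})$. Subtracting, we obtain
\[
\omega(G_{12})+\omega(G_{23})\le\omega(G_{31}).
\]
Suppose both terms on the left are positive, so that each is smaller than
$\omega(G_{31})$. Let $g,g'\in G_{31}$ have largest and smallest absolute
value. If an edge at the vertex $2$ lay in balanced cycles with both $g$ and
$g'$, the remaining edges of these cycles would be two elements of $G_{12}$,
or of $G_{23}$, with ratio $g/g'$. This is impossible, so $2$ is simplicial by
Lemma \ref{lem:pencil}.

We may therefore rename the vertices and switch so that
$1\in G_{pq}\subseteq\{\pm1\}$. Put $P=G_{up}$ and $Q=G_{uq}$. For
$\epsilon\in G_{pq}$, $g\in P$ and $h\in Q$, Lemma \ref{lem:chord} says:
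\begin{equation}
\label{eq:defect}
\text{if $\epsilon g\notin Q$ and $\epsilon h\notin P$, then
$g^{-1}h\in G_{pq}$.}
\end{equation}
If $G_{pq}=\{1\}$, it follows that $P\subseteq Q$ or $Q\subseteq P$, and so
$p$ or $q$ is simplicial.

Now let $G_{pq}=\{\pm1\}$. Suppose that, at some level $\lambda$, the set $P$
has more elements than $Q$. For each $\epsilon$ there is then a $g\in P$ of
level $\lambda$ with $\epsilon g\notin Q$. By \eqref{eq:defect}, any $h\in Q$
with $\epsilon h\notin P$ has level $\lambda$. But at that level either $Q$
has no element, or $P$ has both. Hence $\pm Q\subseteq P$, and $q$ is
simplicial. The same argument applies with $P$ and $Q$ exchanged.

So assume that $P$ and $Q$ have equally many elements at each level. Call a
level {\em partial} if this number is one. If $g\in P$ and $h\in Q$ lie at
the same partial level, then the sign $\epsilon=-h/g$ satisfies
$\epsilon g\notin Q$ and $\epsilon h\notin P$. By \eqref{eq:defect}, distinct
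partial levels give distinct signs, so there are at most two of them. If
there is none, $p$ is simplicial. If there is one, then either it is the only
level and $u$ is simplicial, or the graph is exceptional.

Finally, suppose there are two partial levels, and write
$\abs{P}=\abs{Q}=m+2$. There are $2m+6$ edges, $(m+2)^2+4(m+2)$ pairs of
non-parallel edges, and $2m+2$ balanced cycles. With $\tau=t-1$,
inclusion-exclusion gives
\[
\chi_0(t)=\tau^2-(2m+6)\tau+(m+2)^2+4(m+2)-(2m+2)=(\tau-m-3)^2+1.
\]
This polynomial has no real root, contrary to Theorem \ref{thm:long}.
\end{proof}

\subsection{Gain sets with the most levels}
Say that a vertex $v$ of a triangle on $\{i,j,v\}$ is {\em simplicial up to
sign} if $\Gb_{iv}\Gb_{vj}\subseteq\Gb_{ij}$. In an exceptional triangle, $p$
and $q$ have this property. By \eqref{eq:tri} and Proposition
\ref{prop:three}, every triangle of a Koszul gain graph has such a vertex.
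This is all that the next proof uses.

\begin{lem}
\label{lem:levels}
Let $\Phi$ be Koszul, with at least one edge, and let $s=\max\lev{G_{ij}}$.
The following hold in $\Phi$, and in every graph obtained from it by
contractions.
\begin{enumerate}
\item No gain set has more than $s$ levels.
\item Suppose $\lev{G_{ij}}=s$. If a path $i=v_0,\dots,v_k=j$ has gain
$\gamma$, then $\abs{\gamma}\in\Gb_{ij}$. Moreover,
\[
\sum_{t=1}^k\big(\lev{G_{v_{t-1}v_t}}-1\big)\le s-1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to treat a single contraction, of an edge of gain $1$ from
$v$ to $v'$. Let $i$ be another vertex, and put $P=\Gb_{iv}$ and
$Q=\Gb_{iv'}$. We must bound $\abs{P\cup Q}$, and may assume that both sets
are nonempty. If $v$ or $v'$ is simplicial up to sign in the triangle on
$\{i,v,v'\}$, then one of $P$, $Q$ contains the other. If $i$ is, then
$\Gb_{vv'}\supseteq P^{-1}Q\cup\{1\}$. When $P$ and $Q$ meet,
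\eqref{eq:sumset} gives $\abs{P^{-1}Q}\ge\abs{P\cup Q}$. When they are
disjoint, it gives $\abs{P^{-1}Q}\ge\abs{P\cup Q}-1$, and $1\notin P^{-1}Q$.
In both cases $\abs{P\cup Q}\le\lev{G_{vv'}}\le s$.

(2) Contracting all edges of the path but the first and last, we may assume
that it is $i,v,j$, with gains $g$ and $h$. If $v$ is simplicial up to sign,
then $\abs{gh}\in\Gb_{ij}$. If $i$ is, then
$\Gb_{vj}\supseteq\abs{g}^{-1}\Gb_{ij}$. Equality holds by (1), and again
$\abs{gh}\in\Gb_{ij}$. The case of $j$ is symmetric. The inequality follows by
applying this to all paths with the vertices $v_0,\dots,v_k$, and using
\eqref{eq:sumset}.
\end{proof}

\section{Gain graphs without convex sets}
\label{sec:structure}

A nontrivial convex set breaks a Koszul gain graph into two smaller ones. We
now describe the graphs which cannot be broken up in this way.

\subsection{Extensions of signed graphs}
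Let $\Psi$ be a signed graph, $u$ one of its vertices, and $S$ a symmetric
set. Denote by $\Psi_u^S$ the gain graph obtained from $\Psi$ by adding $S$
to $G_{uv}$, for every $v\ne u$.

\begin{thm}
\label{thm:structure}
Let $\Phi$ be a Koszul real gain graph with at least three vertices and no
nontrivial convex set. Then, after switching, $\Phi=\Psi_u^S$ for some
connected signed graph $\Psi$, vertex $u$, and symmetric set $S$.
\end{thm}

In particular, such a graph has a gain set with at least two levels. So a
Koszul signed graph with at least three vertices always has a nontrivial
convex set.

The proof takes up the rest of this section, in which $\Phi$ satisfies the
hypotheses of the theorem and $s=\max\lev{G_{ij}}$. We will often use that a
shortest bad path has no {\em shortcut}, that is, no edge joining two
non-consecutive vertices with the same gain as the subpath between them.

\subsection{Separators}
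The first step adapts the separator argument of Dirac \cite{Di} for chordal
graphs.

\begin{lem}
\label{lem:sep}
The graph $\Phi$ cannot be disconnected by removing at most two vertices.
\end{lem}

\begin{proof}
Suppose $V=V_1\cup V_2$, where $W=V_1\cap V_2$ has at most two elements, and
the sets $V_1\setminus W$ and $V_2\setminus W$ are nonempty and joined by no
edge. If $\abs{W}\le1$, then $V_1$ and $V_2$ are convex, and one of them is
nontrivial. So let $W=\{i,j\}$. Neither $V_1$ nor $V_2$ is convex. Hence on
each side there is a bad path from $i$ to $j$; take a shortest one. The two
paths form a cycle. It has no chord at $i$ or $j$, since no edge joins the two
sides. It has no chord elsewhere, since the paths have no shortcuts. This
contradicts Lemma \ref{lem:chord}.
\end{proof}

\subsection{Finding the center}
Next we locate the vertex $u$ and the set $S$.

\begin{lem}
\label{lem:center}
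After switching, there are distinct vertices $u$, $p$, $p'$ and a symmetric
set $S$ such that $G_{up}=S\cup\{-1\}$ and $\lev{G_{up}}=\lev{G_{up'}}=s$.
\end{lem}

\begin{proof}
Among the gain sets with $s$ levels, choose one, $G_{ij}$, with the largest
number of elements. The set $\{i,j\}$ is not convex. Take a shortest bad path
$i=v_0,\dots,v_k=j$, and switch so that all its edges have gain $1$. Write
$G(a,b)=G_{v_av_b}$. Then
\begin{equation}
\label{eq:noshort}
1\notin G(a,b)\quad\text{for $b-a\ge2$.}
\end{equation}
By Lemma \ref{lem:levels}(2), $-1\in G_{ij}$.

Let $b-a\ge2$ and $g\in G(a,b)$. The edge $g$ closes the subpath from $v_a$
to $v_b$ into a cycle. By \eqref{eq:noshort}, this cycle can only have a
chord at $v_a$ or at $v_b$. Therefore
\begin{equation}
\label{eq:descent}
G(a,b)\subseteq G(a+1,b)\cup G(a,b-1)\quad\text{for $b-a\ge2$.}
\end{equation}
In particular, every element of $G_{ij}$ lies in some $G(t-1,t)$. If $s=1$,
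then $G_{ij}=\{-1\}$ and some $G(t-1,t)$ equals $\{\pm1\}$, against the choice
of $G_{ij}$. So $s\ge2$, and some $G(t-1,t)$ has at least two levels.

We claim that this $t$ is unique. If there were two such edges on the path,
contract all its other edges. This gives a triangle on vertices $i',v,j'$, in
which each gain set has at least two levels and $\lev{G_{i'j'}}=s$. It is not
exceptional. The vertex $v$ is not simplicial, by \eqref{eq:noshort}. If $i'$
or $j'$ were simplicial, \eqref{eq:sumset} would give a gain set with more
than $s$ levels. This contradicts Proposition \ref{prop:three}, and proves the
claim.

It follows that $G(t-1,t)$ contains $1$ and $G_{ij}\setminus\{-1\}$. Hence it
has $s$ levels and at least $\abs{G_{ij}}$ elements other than $-1$. By the
choice of $G_{ij}$, it does not contain $-1$.

Now choose $a\le t-1$ and $b\ge t$ with $-1\in G(a,b)$ and $b-a$ minimal. Then
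$b-a\ge2$. By \eqref{eq:descent} and minimality, $a=t-1$ or $b=t$. Reversing
the path if necessary, assume $b=t$. Put $p=v_a$, $p'=v_{t-1}$ and $u=v_t$.
Contract the subpath from $v_{a+1}$ to $v_{t-1}$ to a vertex $q$, and consider
the triangle on $\{p,q,u\}$. Its set $G_{pu}$ is the same as in $\Phi$, and
\[
1\in G_{pq},\qquad G_{pu}\cap\{\pm1\}=\{-1\},\qquad
G_{qu}\cap\{\pm1\}=\{1\},
\]
the last equality by minimality. So neither $q$ nor $p$ is simplicial. We also
have $\lev{G_{qu}}=s$. Lemma \ref{lem:levels}(2), applied to the contracted
path from $i$ to $j$, gives $\lev{G_{pq}}=1$. So $u$ is not simplicial either.

By Proposition \ref{prop:three}, the triangle is exceptional, and its center
must be $u$. Thus $G_{up}$ has $s$ levels, and contains both signs at all
levels but one. That level is $1$, so $G_{up}=S\cup\{-1\}$ with $S$ symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
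Let $u,p,p',S$ be as in Lemma \ref{lem:center}, and let
$\Phi'=\Phi[V\setminus\{u\}]$. By Lemma \ref{lem:sep}, $\Phi'$ is connected
and has no cut vertex.

Let $\gamma$ be the gain of a path from $p'$ to $p$ in $\Phi'$. By Lemma
\ref{lem:levels}(2), $\abs{\gamma}\,\Gb_{up'}\subseteq\Gb_{up}$. Both sets
have $s$ elements, so they are equal, and $\abs{\gamma}$ does not depend on
the path. Now consider a cycle, or a pair of parallel edges, in $\Phi'$. By
Menger's theorem, it is joined to $p$ and $p'$ by two disjoint paths. Going
around it in the two possible ways gives two paths from $p'$ to $p$, so its
gain has absolute value $1$. We may therefore switch by positive numbers,
without changing $z_u$ or $z_p$, so that $\Phi'$ becomes a signed graph.
Applying Lemma \ref{lem:levels}(2) to paths from $u$ to $p$, we then find
\begin{equation}
\label{eq:upper}
G_{uv}\subseteq S\cup\{\pm1\}\quad\text{for all $v\ne u$.}
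\end{equation}

We claim that the set
\[
W=\{u\}\cup\{v\ne u\mid S\subseteq G_{uv}\}
\]
is convex. If not, take a shortest bad path $w_0,\dots,w_m$ with both ends in
$W$ and its other vertices outside $W$. Then $m\ge2$.

Suppose first that $u$ is an end, say $w_0=u$. The gain of the path is not in
$S$, so by \eqref{eq:upper} its first edge has gain $\pm1$. For $g\in S$,
close the path into a cycle with the edge of gain $g$ from $u$ to $w_m$. A
chord at $u$ would be an edge of $\Phi'$ with gain $\pm g$, and there is none.
There is no chord at $w_1,\dots,w_{m-1}$, since the path has no shortcut. So
there is a chord at $w_m$. This says that $\epsilon g\in G_{uw_{m-1}}$, where
$\epsilon=\pm1$ is the gain of the last edge. As $g\in S$ was arbitrary,
$w_{m-1}\in W$, a contradiction.

Suppose next that the path lies in $\Phi'$. Switch by signs so that its edges
have gain $1$; this does not change $W$. Fix $g\in S$. The set of indices $r$
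with $g\in G_{uw_r}$ contains $0$ and $m$. If two consecutive members $r<r'$
of this set satisfied $r'-r\ge2$, then the subpath from $w_r$ to $w_{r'}$,
together with the edges of gain $g$ from $u$ to its ends, would be a cycle
without a chord. Hence $g\in G_{uw_r}$ for all $r$. So $w_1\in W$, again a
contradiction.

Thus $W$ is convex. It contains $u$ and $p$, so $W=V$. By \eqref{eq:upper},
$\Phi=\Psi_u^S$, where $\Psi$ consists of the edges of gain $\pm1$. Finally,
$\Psi$ is connected, because $\Phi'$ is connected and $-1\in G_{up}$. \qed

\section{Asphericity, freeness and supersolvability}
\label{sec:main}

To use Theorem \ref{thm:structure}, we let the elements of $S$ vary. This
exhibits $\Psi_u^S$ as a fiber of a larger signed graph, which can then be
fibered in a second way.

\subsection{Letting the gains vary}
Let $S=\{\pm a_1,\dots,\pm a_k\}$ be a symmetric set, where the $a_i$ are
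distinct and positive. For a signed graph $\Theta$, let $\Theta^\#$ be the
signed graph with $k$ new vertices $u_1,\dots,u_k$, each joined to every
other vertex by edges of both signs.

For any vertex $w$ of $\Theta$, the set $\{w,u_1,\dots,u_k\}$ is convex in
$\Theta^\#$. It induces the complete signed graph on $k+1$ vertices, whose
arrangement is the Coxeter arrangement of type $B_{k+1}$. That graph is
Koszul and lies in $\K$, as one sees by removing one vertex at a time. The
fiber over $(1,a_1,\dots,a_k)$ is $\Theta_w^S$. Hence
\begin{equation}
\label{eq:sharp}
\Theta^\#\text{ is Koszul}\iff\Theta_w^S\text{ is Koszul},
\qquad
\Theta^\#\in\K\iff\Theta_w^S\in\K.
\end{equation}

By Zaslavsky \cite{Za82}, $\chi_\Theta(2m+1)$ is the number of points of
$M(\Theta)$ with coordinates in $\{\pm1,\dots,\pm m\}$. Choosing the new
coordinates first, we get
\[
\chi_{\Theta^\#}(t)=(t-1)(t-3)\cdots(t-2k+1)\,\chi_\Theta(t-2k).
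\]
Lemma \ref{lem:modular}(2) then yields
\begin{equation}
\label{eq:shift}
\chi_{\Theta_w^S}(t)=\frac{t-1}{t-2k-1}\,\chi_\Theta(t-2k).
\end{equation}

\begin{thm}
\label{thm:class}
A real gain graph $\Phi$ is Koszul if and only if it lies in $\K$. In this
case, $M(\Phi)$ is a $K(\pi,1)$ space.
\end{thm}

\begin{proof}
Arrangements of rank at most two are Koszul and aspherical. Over an
aspherical base, the total space of a bundle is aspherical if and only if the
fiber is. By Lemma \ref{lem:modular}, all members of $\K$ are therefore Koszul
and aspherical.

Conversely, let $\Phi$ be Koszul, with $\ell\ge3$ vertices. Assume that all
Koszul gain graphs with fewer vertices lie in $\K$. If $\Phi$ has a nontrivial
convex set $U$, then $\Phi[U]$ and $\Phi_U$ are Koszul and have fewer than
$\ell$ vertices, so $\Phi\in\K$.

Otherwise $\Phi=\Psi_u^S$, by Theorem \ref{thm:structure}. By
\eqref{eq:sharp}, $\Psi^\#$ is Koszul, and so is its induced subgraph $\Psi$.
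Being a signed graph, $\Psi$ has a nontrivial convex set $W$. Then
$U=W\cup\{u_1,\dots,u_k\}$ is convex in $\Psi^\#$, and it induces the Koszul
graph $\Psi[W]^\#$. For $w\in W$, the graph $\Psi[W]_w^S$ is Koszul by
\eqref{eq:sharp}, and has fewer than $\ell$ vertices. So it lies in $\K$, and
hence so does $\Psi[W]^\#$. The fiber $(\Psi^\#)_U$ is Koszul and has
$\ell-\abs{W}+1<\ell$ vertices, so it lies in $\K$ as well. Therefore
$\Psi^\#\in\K$, and $\Phi\in\K$ by \eqref{eq:sharp}.
\end{proof}

\subsection{Freeness}
Abe's division theorem \cite{Ab16} states that $\A$ is free if, for some
$H\in\A$, the restriction $\A^H$ is free and its characteristic polynomial
divides that of $\A$. Call $\Phi$ {\em divisible} if it has no edges, or if it
has an edge $e$ such that $\Phi/e$ is divisible and $\chi_{\Phi/e}$ divides
$\chi_\Phi$. Divisible gain graphs thus have free arrangements.

\begin{thm}
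\label{thm:free}
Every Koszul real gain graph is divisible.
\end{thm}

\begin{proof}
We first show that $\Phi$ is divisible if $U$ is convex and both $\Phi[U]$ and
$\Phi_U$ are divisible. We use induction on $\abs{V\setminus U}$. If $\Phi_U$
has no edges, then $\Phi$ is $\Phi[U]$ together with isolated vertices, and we
are done. Otherwise, let $e$ be an edge witnessing the divisibility of
$\Phi_U$. It comes from an edge of $\Phi$ with an end outside $U$. Contract
this edge by eliminating the coordinate of that end. Since $U$ is convex, no
new edge appears inside $U$. Paths in $\Phi/e$ lift to paths in $\Phi$, so $U$
remains convex, and its fiber is $\Phi_U/e$. By induction $\Phi/e$ is
divisible, and $\chi_{\Phi/e}$ divides $\chi_\Phi$ by Lemma
\ref{lem:modular}(2).

Next, if $\Theta$ is a connected, divisible signed graph, then $\Theta_w^S$ is
divisible. Indeed, $\Theta_w^S/e=(\Theta/e)_w^S$ for each edge $e$ of
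$\Theta$. By \eqref{eq:shift}, a sequence of contractions witnessing the
divisibility of $\Theta$ gives a chain of divisors for $\Theta_w^S$. It ends
with a single vertex, since $\Theta$ is connected.

Now let $\Phi$ be Koszul, with $\ell$ vertices, and use induction on $\ell$.
The case $\ell\le2$ is clear. If $\Phi$ has a nontrivial convex set, the first
paragraph applies. Otherwise $\Phi=\Psi_u^S$, where $\Psi$ is connected. As in
the proof of Theorem \ref{thm:class}, $\Psi$ is Koszul and has a nontrivial
convex set. So $\Psi$ is divisible by the case just treated, and $\Phi$ is
divisible by the second paragraph.
\end{proof}

The Poincar\'e polynomial of a free arrangement is $\prod(1+d_it)$, by Terao's
factorization theorem \cite{OT}. Theorem \ref{thm:A} now follows from Theorems
\ref{thm:class} and \ref{thm:free}, together with \eqref{eq:lcs}.

\begin{example}
The smallest exceptional triangle gives the arrangement of $11$ lines with
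defining polynomial
\[
xyz(x^2-y^2)(x-z)(y-z)(x^2-4z^2)(y^2-4z^2).
\]
It is $\Psi_u^S$ for $S=\{\pm2\}$, where $\Psi$ has $G_{pq}=\{\pm1\}$ and
$G_{up}=G_{uq}=\{1\}$. The vertex $u$ is simplicial in $\Psi^\#$, and removing
it leaves $B_3$. So our arrangement is a fiber of a supersolvable one, as in
the first construction of \cite{LLM}, and it is Koszul. It is aspherical and
free with exponents $(1,5,5)$, and
$\prod(1-t^k)^{\phi_k}=(1-t)(1-5t)^2$. It is not supersolvable, since no point
lies on six of its lines.
\end{example}

\subsection{Proof of Theorem \ref{thm:B}}
Up to a linear change of coordinates and a trivial factor, $\D$ is the product
of the arrangements of its blocks. If (3) holds, then in each block forgetting
the last coordinate is a fibration with fiber a punctured line, and this can
be repeated. So the cone is fiber-type, hence supersolvable \cite{Te}, hence
Koszul \cite{SY}. It remains to prove $(1)\Rightarrow(3)$.

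The lattice of the cone depends only on which cycles have sum zero. We may
therefore embed in $\R$ the group generated by the $S_{ij}$, and form the gain
graph $\Phi$ with $G_{ij}=\exp(S_{ij})$. All its gains are positive. In this
proof, the arrangement attached to a graph with positive gains is the cone
over the corresponding deformation. The hyperplane at infinity takes over the
role of the coordinate hyperplanes, as follows.
\begin{itemize}
\item A connected induced subgraph on $m$ vertices corresponds to a
localization of rank $m$, which includes the hyperplane at infinity.
Contractions correspond to restrictions. So \eqref{eq:tri} holds for connected
triangles.
\item Two non-parallel edges lie in a pencil with a third hyperplane exactly
when they lie in a balanced cycle of length three. Parallel edges lie in a
pencil with the hyperplane at infinity. So the proofs of Lemmas
\ref{lem:chord} and \ref{lem:pencil} apply unchanged.
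\item Let $U$ be convex, with $\Phi[U]$ connected. The flat at infinity on
which all $z_u$ with $u\in U$ are equal is modular, by the path-cutting
argument of Lemma \ref{lem:modular}. The fiber is the deformation attached to
$\Phi_U$, for $\xi$ positive. So Lemma \ref{lem:modular}(3) holds for $U$.
\end{itemize}
As the gains are positive, the proof of Proposition \ref{prop:three} ends with
the case $G_{pq}=\{1\}$, and shows that every triangle of a Koszul graph has a
simplicial vertex. Lemma \ref{lem:levels}(2) now says:
\begin{equation}
\label{eq:largest}
\text{in a Koszul graph, the two ends of a largest gain set form a convex
set.}
\end{equation}

After localizing, we may assume that $\Phi$ is a single block, with at least
three vertices. By \eqref{eq:largest}, it has a connected convex set with two
elements. We claim that any nontrivial connected convex set $U$ extends to a
connected convex set $U\cup\{v\}$. Since $U$ is convex, $v$ is then simplicial
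in $\Phi[U\cup\{v\}]$, so the claim produces the required ordering.

Choose $\xi$ positive and generic, so that no ratio $\xi_u/\xi_{u'}$ with
$u\ne u'$ lies in the group generated by the gains. The fiber $\Phi_U$ is
Koszul. Let $\{v,v'\}$ be the convex set in $\Phi_U$ given by
\eqref{eq:largest}. Suppose neither vertex is $*$. Since $\Phi$ is a block,
there are disjoint paths from $v$ and $v'$ to two distinct vertices of $U$.
They form a path from $v$ to $v'$ in $\Phi_U$, which is bad by the choice of
$\xi$. This is impossible, so we may assume $v'=*$.

The vertex $v$ is adjacent to $U$. Consider a path from $u\in U$ to $v$, with
gain $\gamma$ and no other vertex in $U$. Since $\{*,v\}$ is convex,
$\xi_u\gamma=\xi_{u'}g$ for some $u'\in U$ and $g\in G_{u'v}$. By the choice
of $\xi$, we have $u'=u$, and so $\gamma\in G_{uv}$. Hence $U\cup\{v\}$ is
convex. \qed

\begin{example}
\label{ex:roots}
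Our tests do not suffice once other roots of unity are allowed as gains. Let
$r\ge7$ be prime, and consider the arrangement of $3r$ lines defined by
\[
xyz\cdot\frac{x^r-y^r}{x-y}\cdot\frac{y^r-z^r}{y-z}\cdot\frac{z^r-x^r}{z-x}.
\]
Here $\chi_0(t)=(t-r-1)(t-2r+2)+1$ has real irrational roots, so the
arrangement is not free. Every cycle has a chord, the hypothesis of Lemma
\ref{lem:pencil} is never met, and each line contains at most $r+2<3r/2$
intersection points. We do not know whether this arrangement is Koszul.
\end{example}

\end{document}
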